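\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MS}{\mathcal S}
\newcommand{\MT}{\mathcal T}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{height}
\DeclareMathOperator{\dpt}{depth}
\DeclareMathOperator{\wt}{wt}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{The level property of planar and generalized Hibi rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all planar distributive lattices whose Hibi ring is level. The inequalities proposed by Ene, Herzog, Hibi and Saeedi Madani do not suffice, even for regular planar lattices, but they do after one more family of inequalities is added. For arbitrary lattices we show that levelness can be decided in polynomial time if the poset of join-irreducible elements has rank at most two, and that the problem is coNP-complete in every fixed larger rank. Finally we show that levelness does not pass to generalized Hibi rings, and we determine exactly when it passes to all of them.
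\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $K$, a finite distributive lattice $L$, and its poset $P$ of join-irreducible elements. The Hibi ring $K[L]$, introduced in \cite{H}, is a standard graded normal Cohen--Macaulay domain. One calls $L$ level if all minimal generators of the canonical module of $K[L]$ have the same degree. This property depends only on $P$, and the problem is to read it off from $P$.

Miyazaki \cite{M1} found a sufficient condition. Ene, Herzog, Hibi and Saeedi Madani \cite[Theorem 4.1]{EHHM} found a necessary one: if $L$ is level, then
\begin{equation}\label{one}
\hgt(y)+\dpt(x)\leq \rank\hat P+1\qquad\text{for all } x\lessdot y \text{ in } P.
\end{equation}
Here $x\lessdot y$ means that $y$ covers $x$, and height and depth are taken in $\hat P=P\cup\{-\infty,\infty\}$. Their main result on levelness, \cite[Theorem 4.3]{EHHM}, states that \eqref{one} is sufficient for regular planar lattices. They conjectured the same for all planar lattices and proved it for ladders with one inside corner. They also expected that the generalized Hibi rings of a level lattice are level. Since then, Miyazaki \cite{M2} has characterized levelness by a system of inequalities indexed by zigzag sequences of unbounded length. Haase, Kohl and Tsuchiya \cite{HKT} gave a characterization by weighted digraphs, deduced that levelness is in coNP, and presented an example of Fink which shows that \eqref{one} is not sufficient for arbitrary posets. Both characterizations involve, in general, exponentially many conditions.

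In this paper we settle the planar case, determine the complexity of the general case, and answer the question on generalized Hibi rings. Our tool is a version of the criteria of \cite{M2} and \cite{HKT} in terms of paths in the Hasse diagram, which we prove in Section~\ref{paths}.

The main result is Theorem~\ref{planar}. It says that a planar lattice, regular or not, is level if and only if $P$ satisfies \eqref{one} and
\begin{equation}\label{two}
\hgt(x')+d(x,y)+\dpt(y')\leq \rank\hat P+2\quad\text{for all } x\lessdot x'<y'\lessdot y \text{ in } P,
\end{equation}
where $d(x,y)$ is the maximal length of a chain from $x$ to $y$. Condition \eqref{two} cannot be omitted. Example~\ref{eleven} is a regular planar lattice which satisfies \eqref{one} and is not level. Thus the conjecture is false, and \cite[Theorem 4.3]{EHHM} itself needs a correction. The example has eleven join-irreducible elements, and no smaller planar example exists. For one-sided ladders the conjecture does hold. By Corollary~\ref{ladder}, such a ladder is level exactly when the offsets of its corners from the diagonal form a unimodal sequence.

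In Section~\ref{rank} we show that no comparable criterion can be expected in general. Proposition~\ref{ranktwo} gives a simple test for $\rank P\leq 2$, whereas by Theorem~\ref{hard} levelness is coNP-complete for posets of any fixed rank $\geq 3$.

The last section deals with the generalized Hibi rings $K[L_r]$ of \cite{EHM}, where $L_2=L$. By Theorem~\ref{generalized}, all $L_r$ are level if and only if $L$ is level and $P$ admits a rank function. It is enough to test one value $r\geq \max\{2,\,2\rank P-1\}$, and this bound is sharp. For planar lattices any $r\geq 3$ will do, so in the planar case the level generalized Hibi rings are classified for every $r$.

\section{The canonical module and admissible paths}\label{paths}

Throughout, $P$ is nonempty and $R=\rank\hat P=\rank P+2$. For $x\leq y$ in $\hat P$ let $d(x,y)$ be the maximal length of a chain from $x$ to $y$. Thus $\hgt(x)=d(-\infty,x)$ and $\dpt(x)=d(x,\infty)$. An integer-valued function $f$ on a poset is \emph{strict} if $x<y$ implies $f(x)<f(y)$.

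Let $\MS$ be the set of order preserving functions $f\colon\hat P\to\ZZ$ with $f(-\infty)=0$, and let $\MT\subset\MS$ consist of the strict ones. By \cite{H}, the ring $K[L]$ has a monomial basis indexed by $\MS$. Multiplication corresponds to addition, the degree of $f$ is $f(\infty)$, and $\MT$ indexes a basis of the canonical ideal. (The order reversing function used in \cite{EHHM} is $v=f(\infty)-f$.) So $f\in\MT$ is a minimal generator if and only if it is not of the form $g+u$ with $g\in\MT$ and $0\neq u\in\MS$. The least degree in $\MT$ is $R$.

A \emph{path} is a path without repeated vertices in the undirected Hasse diagram of $\hat P$; it may be a single vertex. The \emph{weight} $\wt(\pi)$ of a path or walk $\pi$ is the number of its ascending steps minus the number of its descending steps. A cover $x\lessdot y$ is \emph{tight} for a strict function $f$ if $f(y)=f(x)+1$, and a path is tight if all its edges are. An $f$-tight path from $p$ to $q$ has weight $f(q)-f(p)$. The connected components of the graph of tight covers are the \emph{tight components} of $f$. Adding $1$ or $-1$ to $f$ on a union of tight components gives a strict function for which all $f$-tight covers remain tight.

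We call a path \emph{admissible} if it is tight for some strict function. The next lemma produces such paths.

\begin{Lemma}\label{extend}
Let $S\subset\hat P$, and let $f\colon S\to\ZZ$ satisfy $f(y)-f(x)\geq d(x,y)$ for all $x<y$ in $S$. Then $f$ extends to a strict function on $\hat P$. In particular, every single cover is admissible.
\end{Lemma}

\begin{proof}
We may assume that $-\infty\in S$, giving it a sufficiently small value if necessary. Then $z\mapsto\max\{f(s)+d(s,z): s\in S,\ s\leq z\}$ is a strict extension.
\end{proof}

The following criterion is a variant of \cite[Theorem 3.9]{M2} and of the digraph criterion in \cite{HKT}. We include a direct proof.

\begin{Proposition}\label{criterion}
The following statements are equivalent:
\begin{enumerate}
\item[(a)] $L$ is level;
\item[(b)] $\hgt(p)+\wt(\pi)+\dpt(q)\leq R$ for all $p,q\in\hat P$ and every admissible path $\pi$ from $p$ to $q$;
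\item[(c)] every admissible path from $-\infty$ to $\infty$ has weight at most $R$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Note first that if $f=g+u$ with $g\in\MT$ and $u\in\MS$, then every $f$-tight cover is $g$-tight, and $u$ has the same value at its two ends.

(a)$\Rightarrow$(b): Let $\pi$ be tight for $f\in\MT$, and write $f=g+u$ with $g(\infty)=R$. Then $\wt(\pi)=g(q)-g(p)\leq R-\dpt(q)-\hgt(p)$.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a): Let $f$ be a minimal generator of largest degree, and let $S$ be the tight component of $-\infty$. If $\infty\in S$, then $f(\infty)\leq R$ and we are done. Otherwise add $1$ to $f$ outside $S$. The resulting element of $\MT$ has larger degree, so it equals $g+u$ with $g\in\MT$ and $0\neq u\in\MS$. Let $\chi\in\MS$ be the characteristic function of $\{z: u(z)>0\}$. It is nonzero and is constant on each $f$-tight cover. Hence $f-\chi\in\MT$, contradicting the minimality of $f$.
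\end{proof}

\begin{Corollary}\label{necessary}
If $L$ is level, then $P$ satisfies \eqref{one} and \eqref{two}.
\end{Corollary}

\begin{proof}
Inequality \eqref{one} is (b) for the path $y,x$. Now let $x\lessdot x'<y'\lessdot y$ and $d=d(x,y)$. We have $d(x,y')\leq d-1$, $d(x',y)\leq d-1$ and $d(x',y')\leq d-2$. So by Lemma~\ref{extend} there is a strict function with the values $0,1,d-1,d$ at $x,x',y',y$. The two covers are tight for it, and so is any longest chain from $x$ to $y$. Thus there is an admissible path of weight $d-2$ from $x'$ to $y'$, and (b) gives \eqref{two}.
\end{proof}

\section{Level planar lattices}\label{planarsection}

The lattice $L$ is \emph{planar} if $P$ has no three pairwise incomparable elements, or equivalently, if $P$ is a union of two chains. We do not require $L$ to be simple or regular.

\begin{Theorem}\label{planar}
Let $L$ be planar, and let $C\colon -\infty=c_0<c_1<\cdots<c_R=\infty$ be any chain of maximal length in $\hat P$. The following statements are equivalent:
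\begin{enumerate}
\item[(a)] $L$ is level;
\item[(b)] $P$ satisfies \eqref{one} and \eqref{two};
\item[(c)] $P$ satisfies \eqref{one}, and $d(x,y)=j-i+2$ whenever $x,y\in P\setminus C$, $x\lessdot c_i$, $c_j\lessdot y$ and $i<j$.
\end{enumerate}
\end{Theorem}

Planarity enters the proof only through the next lemma.

\begin{Lemma}\label{monotone}
Let $L$ and $C$ be as in Theorem~\ref{planar}, and assume \eqref{one}. Then every element of $P$ has at most one upper cover and at most one lower cover outside $C$. In particular, a path which avoids $C$ is either ascending or descending.
\end{Lemma}

\begin{proof}
For $z\notin C$ let $J(z)$ be the set of indices $i$ such that $c_i$ is incomparable to $z$. This is an interval, and it is nonempty because $C$ is a maximal chain. Suppose that $x$ has two upper covers $y,y'\notin C$. They are incomparable, so $J(y)\cap J(y')=\emptyset$ by planarity. We may assume that $k=\max J(y)<\min J(y')$. Then $y<c_{k+1}$ and $c_k<y'$. Therefore
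\[
\hgt(y')+\dpt(x)\geq (k+1)+(2+R-k-1)=R+2,
\]
contrary to \eqref{one}. The argument for lower covers is dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar}]
(a)$\Rightarrow$(b) is Corollary~\ref{necessary}.

(b)$\Rightarrow$(c): Since $\hgt(c_i)=i$ and $\dpt(c_j)=R-j$, inequality \eqref{two} gives $d(x,y)\leq j-i+2$. The chain $x<c_i<\cdots<c_j<y$ has this length.

(c)$\Rightarrow$(a): Suppose that $L$ is not level. By Proposition~\ref{criterion} there are $f\in\MT$ with $f(\infty)>R$ and an $f$-tight path from $c_0$ to $c_R$. The number $f(c_i)-i$ increases weakly with $i$; it is zero for $i=0$ and positive for $i=R$. Consequently the path has a section
\[
c_i,\ z_1,\ldots,z_m,\ c_j\qquad (z_1,\ldots,z_m\notin C)
\]
with $f(c_j)-j>f(c_i)-i$, and necessarily $i<j$. The weight $W=f(c_j)-f(c_i)$ of this section satisfies
\begin{equation}\label{excess}
W>j-i\geq 1.
\end{equation}
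It follows that $m\geq 1$ and $f(z_m)\geq f(z_1)$. By Lemma~\ref{monotone} we therefore have $z_1\lessdot\cdots\lessdot z_m$. We distinguish four cases, according to the directions of the first and the last step.

Case 1: $c_i\lessdot z_1$ and $z_m\lessdot c_j$. The section is a chain, so $W\leq d(c_i,c_j)=j-i$.

Case 2: $z_1\lessdot c_i$ and $z_m\lessdot c_j$. Here $W=m-1$ and $\dpt(z_1)\geq m+R-j$. Inequality \eqref{one} for $z_1\lessdot c_i$ gives $i+m+R-j\leq R+1$, that is, $W\leq j-i$.

Case 3: $c_i\lessdot z_1$ and $c_j\lessdot z_m$. Here $W=m-1$ and $\hgt(z_m)\geq i+m$. Inequality \eqref{one} for $c_j\lessdot z_m$ again gives $W\leq j-i$.

Case 4: $z_1\lessdot c_i$ and $c_j\lessdot z_m$. Here $W=m-3\leq d(z_1,z_m)-2=j-i$, by the second condition in (c).

Each case contradicts \eqref{excess}.
\end{proof}

\begin{figure}[hbt]
\begin{center}
\begin{tikzpicture}[x=1.5cm,y=0.65cm]
\draw (0,1)--(0,7) (1,2)--(1,6) (1,2)--(0,3) (0,5)--(1,6);
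\foreach \k/\h in {1/1,2/2,3/3,4/5,5/6,6/7}
  \fill (0,\h) circle (2pt) node[left]{$c_{\k}$};
\foreach \k/\h in {1/2,2/3,3/4,4/5,5/6}
  \fill (1,\h) circle (2pt) node[right]{$z_{\k}$};
\draw (4,2)--(4,5) (5,3)--(5,4) (5,3)--(4,4) (4,3)--(5,4);
\foreach \k/\h in {1/2,2/3,3/4,4/5}
  \fill (4,\h) circle (2pt) node[left]{$c_{\k}$};
\fill (5,3) circle (2pt) node[right]{$x$};
\fill (5,4) circle (2pt) node[right]{$y$};
\end{tikzpicture}
\end{center}
\caption{The posets of Examples~\ref{eleven} and~\ref{six}.}\label{fig}
\end{figure}

We now compare the theorem with \cite{EHHM}. Suppose that $P$ is a disjoint union of two maximal chains. Then $L$ is called \emph{regular} if, for every such decomposition $P=C_1\cup C_2$ and all $x<y$, the height of $x$ within its chain is smaller than the height of $y$ within its chain. According to \cite[Theorem 4.3]{EHHM}, for regular planar lattices levelness is equivalent to \eqref{one}, and also to the following condition:
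\begin{equation}\label{local}
\hgt(y)=\hgt(x)+1\ \text{ or }\ \dpt(x)=\dpt(y)+1\quad\text{for all } x\lessdot y\text{ in }P.
\end{equation}
The conjecture stated there is that these three conditions are equivalent for all planar lattices. For any poset, \eqref{local} implies \eqref{one}. The next two examples show that for planar lattices \eqref{local} is neither sufficient nor necessary for levelness.

\begin{Example}\label{eleven}
Let $P$ consist of the chains $C_1\colon c_1<\cdots<c_6$ and $C_2\colon z_1<\cdots<z_5$, with the additional covers $z_1\lessdot c_3$ and $c_4\lessdot z_5$; see Figure~\ref{fig}. This is the only decomposition of $P$ into maximal chains, and $L$ is regular. We have $R=7$ and
\[
\hgt(c_i)=\hgt(z_i)=i,\qquad \dpt(c_i)=7-i,\qquad \dpt(z_i)=6-i.
\]
The cover $z_1\lessdot c_3$ satisfies the second equation in \eqref{local}, and all other covers satisfy the first. So \eqref{one} and \eqref{local} hold. But $d(z_1,z_5)=4\neq 3$, and hence $L$ is not level.

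This is also easy to check directly. Let $f\in\MT$ take the values $1,2,3,5,6,7$ on $C_1$, the values $2,3,4,5,6$ on $C_2$, and the value $8$ at $\infty$. The path
\[
-\infty,\,c_1,\,c_2,\,c_3,\,z_1,\,z_2,\,z_3,\,z_4,\,z_5,\,c_4,\,c_5,\,c_6,\,\infty
\]
is tight. If $f=g+u$ with $g\in\MT$ and $u\in\MS$, then $u$ is constant along this path, so $u=0$. Thus $f$ is a minimal generator of degree $8>R$.

Hence the implication (b)$\Rightarrow$(a) of \cite[Theorem 4.3]{EHHM} is not correct as stated. In the induction step of its proof a function $v'$ is extended to $\max(C_2)$. It is verified that $v'$ is strictly order reversing on a diagonal ending at this element, but not that $v-v'$ is order reversing there. In our example this fails on $c_4\lessdot z_5$.
\end{Example}

\begin{Example}\label{six}
Let $P$ consist of the chains $c_1<\cdots<c_4$ and $x<y$, with the additional covers $x\lessdot c_3$ and $c_2\lessdot y$. Then $R=5$, and the left side of \eqref{one} equals $6$ for every cover. The second condition in Theorem~\ref{planar}(c) is vacuous, so $L$ is level. However $\hgt(y)=\hgt(x)+2$ and $\dpt(x)=\dpt(y)+2$, so \eqref{local} fails.
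\end{Example}

Example~\ref{eleven} is as small as possible.

\begin{Corollary}\label{ten}
If $L$ is planar and $|P|\leq 10$, then $L$ is level if and only if \eqref{one} holds.
\end{Corollary}

\begin{proof}
Suppose that \eqref{one} holds and $L$ is not level. In the proof of Theorem~\ref{planar}, Cases 1--3 were excluded by \eqref{one} alone. So Case 4 occurs, with $1\leq j-i\leq m-4$. By \eqref{one} we have $m\leq\dpt(z_1)\leq R+1-i$ and $m\leq\hgt(z_m)\leq j+1$. Adding these gives $2m\leq R+m-2$. Thus $m\geq5$ and $R\geq 7$, so that $|P|\geq (R-1)+m\geq 11$.
\end{proof}

Next we extend \cite[Theorem 4.8 and Corollary 4.9]{EHHM} from one inside corner to any number. Let $0<i_1<\cdots<i_t<m$ and $0<j_1<\cdots<j_t<n$. The \emph{one-sided ladder} with inside corners $(i_s,j_s)$ is the lattice
\[
L=\{(i,j)\in\ZZ^2:\ 0\leq i\leq m,\ 0\leq j\leq n,\ \text{ and for each $s$, } i\leq i_s \text{ or } j\geq j_s\}.
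\]
Its Hibi ring is the corresponding ladder determinantal ring of $2$-minors.

\begin{Corollary}\label{ladder}
For a one-sided ladder $L$ the following statements are equivalent:
\begin{enumerate}
\item[(a)] $L$ is level;
\item[(b)] $P$ satisfies \eqref{one};
\item[(c)] $P$ satisfies \eqref{local};
\item[(d)] the sequence $0,\ j_1-i_1,\ \ldots,\ j_t-i_t,\ n-m$ is unimodal, that is, it first increases weakly and then decreases weakly (either part may be empty).
\end{enumerate}
\end{Corollary}

\begin{proof}
The poset $P$ consists of chains $a_1<\cdots<a_m$ and $b_1<\cdots<b_n$ with the additional covers $b_{j_s}\lessdot a_{i_s+1}$. In $\hat P$ each $b_j$ has only one lower cover and each $a_i$ has only one upper cover, and no $a_i$ lies below a $b_j$. Hence the second condition in Theorem~\ref{planar}(c) is vacuous, and (a) is equivalent to (b). For the same reason the covers inside the two chains satisfy \eqref{local} and \eqref{one}.

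Denote the sequence in (d) by $\delta_0,\ldots,\delta_{t+1}$. The maximal chains of $\hat P$ have the lengths $m+1+\delta_u$. Fix $s$ with $1\leq s\leq t$, and put $x=b_{j_s}$, $y=a_{i_s+1}$, $M^-=\max_{u\leq s}\delta_u$ and $M^+=\max_{u\geq s}\delta_u$. Then $R=m+1+\max\{M^-,M^+\}$, and
\begin{align*}
\hgt(x)&=j_s, & \hgt(y)&=i_s+1+M^-,\\
\dpt(y)&=m-i_s, & \dpt(x)&=m+1-j_s+M^+.
\end{align*}
So for the cover $x\lessdot y$, each of \eqref{one} and \eqref{local} says that $\delta_s=\min\{M^-,M^+\}$. This holds for all $s$ precisely when the sequence is unimodal.
\end{proof}

\begin{Remark}
The inequalities \eqref{one} and \eqref{two} come from paths in $P$ with at most two descending steps. For unions of three chains no bounded number of descending steps is enough. Let $N$ consist of $a_1<a_2<a_3$ and $b_1<b_2<b_3$ with $b_1\lessdot a_3$. Form the ordinal sum of $n$ copies of $N$, with one extra element between consecutive copies. Let $P$ be the disjoint union of this sum and a chain with $5n-2$ elements, so that $R=5n-1$. The path from $-\infty$ to $\infty$ which runs through $a_1,a_2,a_3,b_1,b_2,b_3$ in every copy is admissible of weight $5n$. Hence $L$ is not level. On the other hand, height and depth add up to $4n$ on the ordinal sum. Only the steps from $a_3$ to $b_1$ have a weight exceeding the change in height, and the excess is $1$. So Proposition~\ref{criterion}(b) holds for all paths in $P$ with fewer than $n$ descending steps.
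\end{Remark}

\section{Posets of bounded rank}\label{rank}

In this section the input of the decision problem is the poset $P$. We begin with the ranks in which the problem is easy.

\begin{Proposition}\label{ranktwo}
If $\rank P\leq 1$, then $L$ is level. If $\rank P=2$, then $L$ fails to be level if and only if there are $p,q\in P$ such that
\begin{enumerate}
\item[(i)] $\hgt(p)=\dpt(q)=3$, and there is no $z$ with $q<z<p$;
\item[(ii)] $p$ and $q$ are joined by a path in $P$ whose inner vertices $z$ all satisfy $\hgt(z)+\dpt(z)\leq 3$.
\end{enumerate}
In particular, for $\rank P\leq2$ levelness can be decided in polynomial time.
\end{Proposition}

\begin{proof}
If $\rank P\leq 1$, then ascents and descents alternate along any path in $P$, and Proposition~\ref{criterion}(c) holds. Now let $\rank P=2$, so that $R=4$.

Assume (i) and (ii). The path alternates between maximal and minimal elements of $P$. Give them the values $1$ and $0$, respectively. Two of its vertices $x<y$ with $d(x,y)=2$ would have to be $q$ and $p$, which (i) excludes. By Lemma~\ref{extend} the path is admissible. From $p$ to $q$ it has weight $-1$, so it violates Proposition~\ref{criterion}(b).

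Conversely, suppose that $L$ is not level. Take $f\in\MT$ with $f(\infty)>4$ and a tight path from $-\infty$ to $\infty$. Let $q$ be its first vertex with $f(q)+\dpt(q)>4$; note that $f(q)>\hgt(q)$. Let $p$ be the last vertex before $q$ with $f(p)=\hgt(p)$. The vertices $z$ between $p$ and $q$ satisfy $\hgt(z)<f(z)\leq 4-\dpt(z)$.

By the choice of $p$ and $q$, the step from $p$ to its successor $p'$ and the step to $q$ from its predecessor $q'$ are both descending. Since $f(p')>\hgt(p')$, we have $f(p')\geq2$. As $p\neq\infty$, this forces $f(p)=\hgt(p)=3$. Since $q'\neq\infty$, we have $f(q')\leq 3$. As $q\neq-\infty$, this forces $f(q)=2$ and $\dpt(q)=3$. Finally $f(p)-f(q)=1$, so no element lies strictly between $q$ and $p$. This proves (i) and (ii).
\end{proof}

\begin{Theorem}\label{hard}
For every fixed $k\geq3$, it is coNP-complete to decide whether the ideal lattice of a given poset of rank $k$ is level.
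\end{Theorem}

We encode satisfiability by two competing paths. This general plan is familiar from hardness proofs for disjoint and induced paths, such as \cite{FHW} and \cite{Bi}.

\begin{proof}
Membership in coNP is proved in \cite{HKT}. Adjoining a greatest element to $P$ raises the rank by one and, by Proposition~\ref{criterion}(c), does not affect levelness. So it suffices to prove hardness for $k=3$.

Satisfiability is NP-complete for formulas in conjunctive normal form in which each variable occurs at most three times \cite{T}. We repeatedly eliminate variables occurring with only one sign, and negate variables where necessary. Then each variable has exactly one negative occurrence and at least one positive occurrence. We may assume that $m\geq1$ clauses remain. Number the positive occurrences $1,\ldots,n$ so that those of each variable are consecutive.

To each occurrence $o$ we attach an interval $I_o\subset[n]=\{1,\ldots,n\}$. If $o$ is the $i$th positive occurrence, then $I_o=\{i\}$. If $o$ is negative, then $I_o$ consists of the numbers of all positive occurrences of the same variable. Each $i$ lies in exactly two intervals, one for the $i$th positive occurrence and one for the negative occurrence of its variable. Therefore the formula is satisfiable if and only if there is a set $U$ of occurrences such that
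\begin{equation}\label{sat}
U \text{ meets every clause}\qquad\text{and}\qquad \bigcup_{o\notin U}I_o=[n].
\end{equation}

Let $Q$ be the poset of rank one with minimal elements $w_0,\ldots,w_n$ and $b_o$, and maximal elements $q_0,\ldots,q_m$ and $a_o$, where $o$ runs through all occurrences. Its relations are
\begin{align*}
&w_{i-1},\,w_i<a_o\ \text{ if } i\in I_o, && b_o<a_o\ \text{ for all } o,\\
&b_o<q_{j-1},\,q_j\ \text{ if $o$ is in the $j$th clause}, && w_i<q_j\ \text{ for all } i,j.
\end{align*}
We obtain $P$ from $Q$ by adding three elements $s,u,t$ with
\[
s\lessdot w_0,\qquad w_n\lessdot u\lessdot q_0,\qquad q_m\lessdot t.
\]
A longest chain is $s<w_0<q_m<t$, so $\rank P=3$ and $R=5$. We claim that $L$ is not level if and only if some $U$ satisfies \eqref{sat}.

Suppose that $U$ satisfies \eqref{sat}. Define $f\in\MT$ by
\[
f(s)=1,\quad f(w_i)=2,\quad f(u)=3,\quad f(q_j)=4,\quad f(t)=5,\quad f(\infty)=6,
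\]
and let $(f(b_o),f(a_o))$ be $(3,4)$ for $o\in U$ and $(2,3)$ for $o\notin U$. Tight covers join $w_{i-1}$ to $w_i$ through some $a_o$ with $o\notin U$, and $q_{j-1}$ to $q_j$ through some $b_o$ with $o\in U$. Hence there is a tight path from $-\infty$ to $\infty$. It has weight $6$, so $L$ is not level.

Conversely, suppose that $L$ is not level. Take $f\in\MT$ with $f(\infty)\geq6$ and a tight path from $-\infty$ to $\infty$. Define $\sigma\colon P\to\ZZ$ to be $0$ at $s$, $1$ at the minimal elements of $Q$, $2$ at $u$ and at the maximal elements of $Q$, and $3$ at $t$. Put $e=f-\sigma$. Every cover in $P$ other than $u\lessdot q_0$ raises $\sigma$ by one. So along the part of the path inside $P$, the function $e$ can change only on this edge, and if the edge is used then $e(q_0)=e(u)+1$. At the first vertex in $P$ we have $e\leq1$, with equality only at $s$. At the last one we have $e\geq2$, with equality only at $t$. The path is therefore of the form
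\[
-\infty,\ s,\ \underbrace{w_0,\ldots,w_n}_{\pi_1},\ u,\ \underbrace{q_0,\ldots,q_m}_{\pi_2},\ t,\ \infty,
\]
where $\pi_1$ and $\pi_2$ are paths in $Q$ with the indicated ends, $e=1$ on $\pi_1$, and $e=2$ on $\pi_2$. Since $e$ is order preserving on $Q$,
\begin{equation}\label{apart}
\text{no vertex of $\pi_2$ lies below a vertex of $\pi_1$.}
\end{equation}

Suppose that $\pi_1$ contains no $q_j$. Then it contains no $b_o$, because the only remaining neighbor of $b_o$ is $a_o$. For each $i\in[n]$ it must pass from $\{w_0,\ldots,w_{i-1}\}$ to $\{w_i,\ldots,w_n\}$ through some $a_o$, and then $i\in I_o$ because $I_o$ is an interval. Thus the intervals $I_o$ with $a_o\in\pi_1$ cover $[n]$. In particular every $w_i$ lies below a vertex of $\pi_1$, and by \eqref{apart} the path $\pi_2$ contains no $w_i$.

Symmetrically, suppose that $\pi_2$ contains no $w_i$. Then it contains no $a_o$, and the set $U=\{o: b_o\in\pi_2\}$ meets every clause. So every $q_j$ lies above a vertex of $\pi_2$, and $\pi_1$ contains no $q_j$.

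Since $w_i<q_j$ for all $i$ and $j$, at least one of the two suppositions is true by \eqref{apart}. Hence both are true. Moreover $a_o\in\pi_1$ implies $o\notin U$, again by \eqref{apart}. Therefore $U$ satisfies \eqref{sat}.
\end{proof}

\begin{Remark}
Bounding the size of the antichains, unlike bounding the rank, makes the problem polynomial. By \cite[Theorem 3.9]{M2}, $L$ is level if and only if
\[
\sum_{i=1}^t\bigl(d(x_{i-1},y_i)-d(x_i,y_i)\bigr)+\dpt(x_t)\leq R\qquad(x_0=-\infty)
\]
for all sequences $y_1>x_1<y_2>\cdots<y_t>x_t$ in $P$ with $x_j\not\leq y_i$ for $i<j$. The possible continuations of such a sequence depend only on $x_t$ and on the poset ideal generated by $y_1,\ldots,y_t$, and this ideal grows at each step. So maximizing the left side is a longest path problem in an acyclic digraph with $O(|L|\,|P|)$ vertices. If all antichains have at most $k$ elements, then $|L|\leq(|P|+1)^k$.
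\end{Remark}

\section{Level generalized Hibi rings}\label{generalizedsection}

For $r\geq2$ let $L_r$ be the ideal lattice of the direct product $P_r=P\times[r-1]$, where $[r-1]$ is a chain. By \cite[Theorem 4.3]{EHM}, the $r$th generalized Hibi ring of $P$ is $K[L_r]$. Note that $\rank\hat P_r=R+r-2$. If $L_r$ is level, then so is $L$ by \cite[Theorem 5.1]{EHHM}, and the converse was expected there.

We call $P$ \emph{ranked} if it has a rank function, that is, a function $\rho\colon P\to\ZZ$ with $\rho(y)=\rho(x)+1$ for all $x\lessdot y$ in $P$. Minimal elements may have different values, so this is weaker than being pure.

\begin{Theorem}\label{generalized}
Let $r\geq2$. Assume that $r\geq2\rank P-1$, or that $L$ is planar and $r\geq3$. The following statements are equivalent:
\begin{enumerate}
\item[(a)] $L_r$ is level;
\item[(b)] $L$ is level and $P$ is ranked;
\item[(c)] $L_s$ is level for all $s\geq2$.
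\end{enumerate}
\end{Theorem}

The proof rests on the fact that each layer of $P_r$ can carry an admissible path of its own.

\begin{Lemma}\label{layers}
Suppose that $L_r$ is level. Let $\pi$ be a walk in $P$ from $p$ to $q$ which is a concatenation of at most $r-1$ admissible paths. Then $\hgt(p)+\wt(\pi)+\dpt(q)\leq R$.
\end{Lemma}

\begin{proof}
Put $k=r-1$. Adding one-point paths, we may assume that $\pi$ consists of admissible paths $\pi_i$ from $p_{i-1}$ to $p_i$ for $i=1,\ldots,k$. Let $f_0=\hgt$ on $P$. Given $f_{i-1}$, consider the strict functions $f_i\geq f_{i-1}$ on $P$ for which $\pi_i$ is tight. Such functions exist, since we may add constants. Choose one with the least sum of values. Then $f_i(p_i)\geq f_{i-1}(p_{i-1})+\wt(\pi_i)$, and hence
\[
f_k(q)\geq\hgt(p)+\wt(\pi).
\]
Every tight component of $f_i$ contains an element $z$ with $f_i(z)=f_{i-1}(z)$, for otherwise we could subtract $1$ on this component.

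Define a strict function $F$ on $\hat P_r$ by $F(z,i)=f_i(z)+i-1$ and $F(-\infty)=0$, with $F(\infty)$ large. Suppose that $f_i(z)=f_{i-1}(z)$. If $i>1$, the cover $(z,i-1)\lessdot(z,i)$ is $F$-tight. If $i=1$, a longest chain from $-\infty$ to $(z,1)$ is $F$-tight. By induction on $i$, every element of $P_r$ is thus joined to $-\infty$ by a tight path. Proposition~\ref{criterion}(b), applied to such a path ending at $(q,k)$, gives
\[
f_k(q)+k-1+\dpt(q)\leq R+k-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generalized}]
(c)$\Rightarrow$(a) is trivial.

(b)$\Rightarrow$(c): Let $\rho$ be a rank function on $P$. Then $(z,i)\mapsto\rho(z)+i$ is one on $P_s$. A path from $-\infty$ to $\infty$ enters $P_s$ at some $(p,1)$ and leaves it at some $(q,s-1)$, so its weight is $\rho(q)-\rho(p)+s$. The elements $p$ and $q$ are joined by a path in $P$, and this path is $\rho$-tight. Since $L$ is level, $\rho(q)-\rho(p)\leq R-2$. So the weight is at most $\rank\hat P_s$, and $L_s$ is level.

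(a)$\Rightarrow$(b): Apply Lemma~\ref{layers} to the inner part of an admissible path from $-\infty$ to $\infty$ in $\hat P$. This shows that $L$ is level. It remains to prove that $P$ is ranked.

Case 1: $r\geq2\rank P-1$. Among the strict functions on $P$ whose tight covers include those of $\hgt$, choose $g$ with the largest number of tight covers. Suppose that some cover has exactly one end in a tight component $S$ of $g$. Add to $g$ on $S$ an integer of least absolute value which makes one such cover tight. The new function is strict and has more tight covers, a contradiction. Hence the ends of every cover are joined by a $g$-tight path.

If $P$ is not ranked, there is a cover $x\lessdot y$ with $g(y)-g(x)\geq2$. It is not tight for $\hgt$ either, so $\hgt(y)\geq3$. Descend from $y$ to $x$ and return to $y$ along a $g$-tight path. This closed walk consists of two admissible paths and has weight at least $1$. Traverse it $\rank P-1$ times. Since $2(\rank P-1)\leq r-1$, Lemma~\ref{layers} yields $3+(\rank P-1)+1\leq R$. This contradicts $R=\rank P+2$.

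Case 2: $L$ is planar and $r\geq3$. Let $C$ be as in Theorem~\ref{planar}. By Lemma~\ref{monotone}, deleting $C$ from the Hasse diagram leaves a disjoint union of saturated chains. An \emph{ear} is a walk $c_i,z_1,\ldots,z_m,c_j$ in $P$ with $m\geq1$ and $z_1\lessdot\cdots\lessdot z_m$ outside $C$, where $i$ and $j$ are arbitrary. Call it \emph{balanced} if its weight is $j-i$. If all ears are balanced, then $c_i\mapsto i$ extends over each of the remaining chains to a rank function on $P$. By Lemma~\ref{layers}, applied in both directions, an ear which consists of two admissible paths is balanced.

Suppose that there is an unbalanced ear, and choose one with $m$ minimal. Then $m\geq2$, since single covers are admissible. No $z_l$ with $1<l<m$ has a neighbor in $C$, as otherwise one of the two shorter ears ending at this neighbor would be unbalanced. So $z_{l+1}$ is the only upper cover of such a $z_l$. Take a strict function $f$ for which the edge between $z_m$ and $c_j$ is tight, and raise $f(z_l)$ to $f(z_{l+1})-1$ successively for $l=m-1,\ldots,2$. The function stays strict, so the path $z_2,\ldots,z_m,c_j$ is admissible.

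If $z_2$ is the only upper cover of $z_1$, we can continue with $l=1$. Then the ear consists of one edge and an admissible path, a contradiction. Otherwise $z_1\lessdot c_h$ for some $c_h\in P$. The ear $c_h,z_1,c_i$ is balanced, so the ear $c_h,z_1,\ldots,z_m,c_j$ is not. But the path $c_h,z_1,z_2$ is admissible, by Lemma~\ref{extend} with the values $1,0,1$. Hence this last ear consists of two admissible paths, again a contradiction.
\end{proof}

We conclude by showing that levelness need not pass from $L$ to $L_3$, and that the bound $2\rank P-1$ is sharp in every rank $\geq2$.

\begin{Example}
Let $B$ be the butterfly poset formed by the chains $a_1<a_2$ and $b_1<b_2<b_3$ with $a_1\lessdot b_3$ and $b_1\lessdot a_2$. These two covers cannot both be tight for a strict function $f$, since then $f(b_3)=f(a_1)+1\leq f(a_2)=f(b_1)+1$. In particular $B$ is not ranked. Its ideal lattice $L$ is level by Theorem~\ref{planar} (see also \cite[Theorem 4.6]{EHHM}), but by Theorem~\ref{generalized} no $L_r$ with $r\geq3$ is level.

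Now let $P$ be the disjoint union of $B$ and a chain of length $n\geq2$, so that $\rank P=n$. We claim that
\[
L_r \text{ is level}\iff r\leq2n-2.
\]
By Theorem~\ref{generalized} we only have to prove levelness when $k=r-1\leq2n-3$. Consider an admissible path from $-\infty$ to $\infty$ in $\hat P_r$. We must show that its weight is at most $\rank\hat P_r=n+k+1$. This is clear unless it runs through $B\times[k]$.

In that case put $\sigma(a_i,l)=\sigma(b_i,l)=i+l-1$. The covers $(a_1,l)\lessdot(b_3,l)$ raise $\sigma$ by two, and all other covers of $B\times[k]$ raise it by one. So the weight is at most $\sigma(q)+\nu+1$, where $q$ is the vertex before $\infty$ and $\nu$ is the number of steps from a $b$-vertex to an $a$-vertex. In each layer at most one of the two edges between $a$-vertices and $b$-vertices is tight. Hence the path uses at most $k$ such edges, and it uses them in alternating directions. If $q=(b_3,k)$, then $\sigma(q)=k+2$ and $\nu\leq\lfloor k/2\rfloor\leq n-2$. If $q=(a_2,k)$, then $\sigma(q)=k+1$ and $\nu\leq\lceil k/2\rceil\leq n-1$. In both cases the weight is at most $n+k+1$.
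\end{Example}

\begin{thebibliography}{99}

\bibitem{Bi} D. Bienstock, \emph{On the complexity of testing for odd holes and induced odd paths}, Discrete Math. \textbf{90} (1991), 85--92.

\bibitem{EHHM} V. Ene, J. Herzog, T. Hibi, S. Saeedi Madani, \emph{Pseudo-Gorenstein and level Hibi rings}, J. Algebra \textbf{431} (2015), 138--161. Statements and numbering are quoted from arXiv:1405.6963.

\bibitem{EHM} V. Ene, J. Herzog, F. Mohammadi, \emph{Monomial ideals and toric rings of Hibi type arising from a finite poset}, European J. Combin. \textbf{32} (2011), 404--421.

\bibitem{FHW} S. Fortune, J. Hopcroft, J. Wyllie, \emph{The directed subgraph homeomorphism problem}, Theoret. Comput. Sci. \textbf{10} (1980), 111--121.

\bibitem{HKT} C. Haase, F. Kohl, A. Tsuchiya, \emph{Levelness of order polytopes}, SIAM J. Discrete Math. \textbf{34} (2020), 1261--1280; arXiv:1805.02967.

\bibitem{H} T. Hibi, \emph{Distributive lattices, affine semigroup rings and algebras with straightening laws}, in: Commutative Algebra and Combinatorics, Adv. Stud. Pure Math. \textbf{11}, North-Holland, Amsterdam, 1987, 93--109.

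\bibitem{M1} M. Miyazaki, \emph{A sufficient condition for a Hibi ring to be level and levelness of Schubert cycles}, Comm. Algebra \textbf{35} (2007), 2894--2900.

\bibitem{M2} M. Miyazaki, \emph{On the generators of the canonical module of a Hibi ring: a criterion of level property and the degrees of generators}, J. Algebra \textbf{480} (2017), 215--236; arXiv:1606.04380.

\bibitem{T} C. A. Tovey, \emph{A simplified NP-complete satisfiability problem}, Discrete Appl. Math. \textbf{8} (1984), 85--89.

\end{thebibliography}
\end{document}
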